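\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\M}{{\cal M}}
\newcommand{\lie}{{\cal L}}
\newcommand{\e}{{\rm e}}
\newcommand{\vol}{{\rm Vol}}
\begin{document}

\begin{center}
{\Large\bf Morse Indices and the Range of Validity of the\\
Duistermaat-Heckman Integration Formula}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We find the necessary and sufficient condition for a Morse function on a closed phase space of dimension at least four to be diffeomorphic to a Hamiltonian whose partition function equals its WKB approximation. On each energy level, critical points of index 1 mod 4 and of index 3 mod 4 must occur together or not at all. In particular every Morse function with only even indices qualifies, which is a converse to Kirwan's theorem. No isometry or conformal symmetry is required. We show that every such phase space carries real-analytic Hamiltonians with exact partition function, and that smooth ones are uniformly dense and can be chaotic. We give examples on the K3 surface and the four-torus, where none of the symmetry criteria can be met.
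\end{abstract}

A partition function that coincides with its one-loop approximation is usually taken to signal a symmetry of the dynamics. How far this explanation reaches can be tested on the integral
\begin{equation}
Z(T)=\int_\M \mu~\e^{iTH},\qquad \mu=\omega^n/n!\,,
\label{Z}
\end{equation}
where $(\M,\omega)$ is a closed connected symplectic manifold of dimension $2n$ and $H$ is a Morse function. Let $I(H)$ be the critical set, and let $m_p$ be the number of negative eigenvalues of the Hessian ${\cal H}(p)$. The leading term of the stationary-phase expansion \cite{Hor} is
\begin{equation}
Z^{(0)}(T)=\Big(\frac iT\Big)^n\sum_{p\in I(H)}i^{-m_p}\,w_p\,\e^{iTH(p)},\qquad
w_p=(2\pi)^n\sqrt{\frac{\det\omega(p)}{|\det{\cal H}(p)|}}\,.
\label{Z0}
\end{equation}
We call $w_p$ the \emph{weights}, and we call $H$ \emph{exact} if $Z(T)=Z^{(0)}(T)$ for all $T>0$.

Duistermaat and Heckman \cite{DH} proved that $H$ is exact when its flow is part of a torus action. The derivations by equivariant localization \cite{AB,BV} start from a metric $g$ invariant under the Hamiltonian vector field $V$, and weaker hypotheses have been sought along the same lines (see \cite{Sz} for a review). K\"arki and Niemi \cite{KN} proposed geodetic flows, and Paniak, Semenoff and Szabo \cite{PSS} showed that the conformal condition
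\begin{equation}
\lie_Vg=\Lambda g
\label{conf}
\end{equation}
is sufficient. On a smooth closed phase space, however, (\ref{conf}) does not lead beyond torus actions. If $g$ is rescaled so that its volume form is $\mu$, then $0=\lie_V\mu=n\Lambda\mu$, and the flow lies in a compact isometry group. The planar examples of \cite{PSS} escape this argument because they have singular points. Expansions that terminate for other functions than moment maps were studied by Bernhard \cite{Be}.

In the opposite direction there is Kirwan's theorem \cite{Ki}, usually quoted as saying that exactness forces all indices $m_p$ to be even (see \cite[Sect.~3.4]{Sz}). With exactness defined as above, this must be understood as excluding cancellations between critical points of equal energy. We shall not use Kirwan's result, and we allow such cancellations.

In this Letter we close the gap between the necessary and the sufficient conditions. Call a Morse function \emph{balanced} if each of its levels contains a critical point of index $1$ mod $4$ if and only if it contains one of index $3$ mod $4$. For $n=1$ this simply forbids saddles and leaves only the sphere, so we assume $n\ge2$ throughout. Call a compact set $K\subset\M$ \emph{thin} if it contains no critical point and has zero $(2n-1)$-dimensional Hausdorff measure. We shall prove three statements.

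\medskip\noindent
(I) \emph{Let $F$ be a Morse function on $\M$. There is a diffeomorphism $\psi$ for which $H=F\circ\psi$ is exact if and only if $F$ is balanced. In that case $\psi$ can be chosen isotopic to the identity and equal to the identity near any given thin set.}

\medskip\noindent
(II) \emph{If $\M$, $\omega$ and $F$ are real-analytic, and $F$ is balanced with connected regular levels, then $F\circ\psi$ is exact for a real-analytic $\psi$. Such an $F$ exists on every closed real-analytic symplectic manifold with $n\ge2$.}

\medskip\noindent
(III) \emph{Every continuous function on $\M$ is a uniform limit of smooth exact Hamiltonians.}

\medskip\noindent
The proofs also determine exactly which weights occur. Statement (I) can be read as keeping $F$ and deforming the symplectic form to $(\psi^{-1})^*\omega$, much as the examples of \cite{PSS} are found by solving for $\omega$. A criterion that involves only the indices must allow this freedom, because exactness depends on $\omega$. For a fixed pair $(H,\omega)$ we give a separate, elementary criterion, which contains the theorem of \cite{PSS} as a special case.

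\medskip
We begin with the density of states. Let $F$ be a Morse function with range $[E_-,E_+]$. For a smooth top-degree form $\nu$ put
\begin{equation}
\rho_\nu(E)=\int_{F=E}\nu/dF,\qquad\text{so that}\qquad
\int_\M\nu\,\e^{iTF}=\int dE~\rho_\nu(E)\,\e^{iTE}.
\end{equation}
Note that $\rho_{f(F)\nu}=f\rho_\nu$. The function $\rho_\nu$ is smooth at regular values. It is continuous everywhere, because a ball of radius $r$ about a critical point contributes $O(r^{2n-2})$ uniformly in $E$. Every level with $E_-<E<E_+$ contains a regular point, since a finite set cannot disconnect $\M$. Hence $\rho_\nu>0$ on $(E_-,E_+)$ when $\nu$ is a volume form, by which we mean a positive one. Weights and exactness are defined for a pair $(F,\nu)$ by replacing $\sqrt{\det\omega}$ in (\ref{Z0}) by the coefficient of $\nu$.

The Fourier transform of $\rho_\nu^{(n)}$ is $(-iT)^nZ(T)$, and this is an entire function. So $(F,\nu)$ is exact if and only if
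\begin{equation}
\rho_\nu^{(n)}=\sum_cW_c\,\delta(E-c),\qquad W_c=\sum_{p\in I(F),\,F(p)=c}i^{-m_p}w_p\,,
\label{jumps}
\end{equation}
where $c$ runs over the critical values. Since $\rho_\nu$ vanishes below $E_-$, this is the same as
\begin{equation}
\rho_\nu(E)=S_w(E)\equiv\sum_cW_c\,\frac{(E-c)_+^{n-1}}{(n-1)!}\,.
\label{spline}
\end{equation}
It is enough that $\rho_\nu$ be a polynomial of degree less than $n$ between consecutive critical values. Indeed, $(-iT)^nZ$ then has the form $\sum_cP_c(T)\e^{iTc}$ with polynomials $P_c$. Stationary phase gives $\sum_c(P_c(T)-W_c)\e^{iTc}\to0$ as $T\to\infty$, which forces $P_c=W_c$. This link between exactness and piecewise polynomial densities goes back to \cite{DH}.

Because $\rho_\nu$ is real, (\ref{jumps}) requires every $W_c$ to be real. On each level the weights of index $1$ mod $4$ must therefore have the same sum as those of index $3$ mod $4$. The weights are positive, so an exact Hamiltonian is balanced. This proves the necessity in (I).

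We shall need one fact about fibre integrals. For any $(2n-2)$-form $\eta$ on $\M$, the form $dF\wedge d\eta$ has zero density by Stokes' theorem, and it has zero weights. Conversely, let $J$ be an open interval of regular values with connected levels, and let $\sigma$ be a top-degree form on $F^{-1}(J)$. Then
\begin{equation}
\rho_\sigma=0\ \text{ on }J\qquad\Longrightarrow\qquad\sigma=dF\wedge d\eta\ \text{ on }F^{-1}(J),
\label{fibre}
\end{equation}
and $\eta$ can be taken analytic if $F$ and $\sigma$ are. To see this, identify $F^{-1}(J)$ with $\Sigma\times J$ by a gradient flow and write $\sigma=dE\wedge\sigma_E$. Put $\eta=d^*G\sigma_E$, where $G$ is the Green operator of a fixed metric on $\Sigma$. In the analytic case we use analytic metrics \cite{Gr}. Then $\sigma_E$, and with it $G\sigma_E$, extends locally to a holomorphic function of $E$. The extension solves the elliptic equation $(\Delta_\Sigma-\partial_E\partial_{\bar E})G\sigma_E=\sigma_E$, so it is analytic in all variables.

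The criterion for a fixed pair $(H,\omega)$ is the solvability, away from the critical levels, of the descent equations
\begin{equation}
dH\wedge\gamma_0=\mu,\qquad d\gamma_{k-1}=dH\wedge\gamma_k\quad(1\le k<n),\qquad d\gamma_{n-1}=0
\label{descent}
\end{equation}
for $(2n-1)$-forms $\gamma_k$. All but the last equation can always be solved, and they give $\rho_\mu^{(k)}(E)=\int_{H=E}\gamma_k$ by the Gelfand-Leray formula \cite{AGV}. The last equation then gives $\rho_\mu^{(n)}=0$ at regular values, so (\ref{descent}) implies exactness. It is also necessary when the regular levels are connected. For exactness means that $d\gamma_{n-1}$ has zero density, so $d\gamma_{n-1}=dH\wedge d\eta$ by (\ref{fibre}), and we may replace $\gamma_{n-1}$ by $\gamma_{n-1}+dH\wedge\eta$.

The conformal case provides one particular solution. Let $i_V\omega=-dH$. As observed in \cite{PSS}, (\ref{conf}) makes the form $\theta=g(V,\cdot)/g(V,V)$ invariant, so $i_Vd\theta=0$. Contract $V$ with the vanishing $(2n+1)$-forms $\theta\wedge(d\theta)^k\wedge\omega^{n-k}$, $0\le k\le n$. The resulting identities say that
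\[
\gamma_k=\theta\wedge(d\theta)^k\wedge\frac{\omega^{n-1-k}}{(n-1-k)!}
\]
solves (\ref{descent}).

\medskip
We now turn to the sufficiency in (I). Call a collection of positive numbers $w_p$, $p\in I(F)$, \emph{admissible} if $S_w$ is real, vanishes above $E_+$, is positive on $(E_-,E_+)$, and has integral $\vol=\int_\M\mu$. By (\ref{spline}), the weights of any exact Hamiltonian $F\circ\psi$ are admissible. We show first that a balanced $F$ has admissible weights, and then that all admissible weights are realized.

The first step uses the symplectic structure through the classical Lusternik-Schnirelmann argument. Let $\M_E=\{F\le E\}$. The classes $[\omega]^k$, $0\le k\le n$, are non-zero, and we put
\begin{equation}
c_k=\inf\{E:\ [\omega]^k\ne0\text{ in }H^{2k}(\M_E;{\mathbb R})\}.
\end{equation}
Then $c_0=E_-$. Also $c_n=E_+$, because $\M_E$ has no closed component for regular $E<E_+$. For small $\epsilon$, the class $[\omega]^k$ vanishes on $\M_{c_k-\epsilon}$ but not on $\M_{c_k+\epsilon}$. The relative cohomology in degree $2k$ is therefore non-zero, so the level $c_k$ contains a critical point $p_k$ of index $2k$. Moreover $\M_{c_k+\epsilon}$ is obtained from $\M_{c_k-\epsilon}$ by attaching disjoint handles, on which $[\omega]$ vanishes. The product $[\omega]^k\cup[\omega]$ thus vanishes on $\M_{c_k+\epsilon}$, and
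\[
E_-=c_0<c_1<\dots<c_n=E_+ .
\]

To these $n+1$ knots belongs the B-spline
\begin{equation}
B(E)=\sum_{k=0}^nb_k\frac{(E-c_k)_+^{n-1}}{(n-1)!}\,,\qquad
b_k=\frac{n!}{\prod_{j\ne k}(c_j-c_k)}\,.
\label{B}
\end{equation}
It is the probability density of $\sum c_kt_k$ when $t$ is uniformly distributed on the standard $n$-simplex \cite{CS}. So it is positive on $(c_0,c_n)$, vanishes outside, and has integral one. The sign of $b_k$ is $(-1)^k$, which is precisely the phase $i^{-m_p}$ at $p_k$.

Give all critical points other than the $p_k$ weights $\epsilon v_p$, with $v_p>0$ chosen so that the odd-index terms cancel in each $W_c$. This is possible because $F$ is balanced. The function $S_w$ vanishes above $E_+$ and has integral $\vol$ if and only if
\begin{equation}
\sum_cW_c\,c^j=0\quad(0\le j<n),\qquad\sum_cW_c\,c^n=(-1)^nn!\,\vol .
\end{equation}
This is a Vandermonde system for the $n+1$ numbers $(-1)^kw_{p_k}$. Its solution tends to $b_k\vol$ as $\epsilon\to0$. So for small $\epsilon$ all weights are positive, and $S_w$ is uniformly close to $\vol\cdot B$. Between $E_\pm$ and the nearest other critical value, $S_w$ is a positive multiple of $|E-E_\pm|^{n-1}$. On the remaining compact interval $B$ has a positive lower bound. Hence $w$ is admissible for small $\epsilon$.

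For the second step, let $w$ be any admissible weights and let $K$ be thin. We construct a volume form $\nu$ with weights $w$ and density $S_w$ which equals $\mu$ near $K$. About each critical point $p$ choose oriented Morse coordinates,
\begin{equation}
F=F(p)+q,\qquad q=\tfrac12(|x|^2-|y|^2),\qquad y\in{\mathbb R}^{m_p}.
\label{morse}
\end{equation}
Let $\nu_1$ be a volume form equal to $(2\pi)^{-n}w_p\,dx\,dy$ near each $p$ and to $\mu$ near $K$. The phase is quadratic and the amplitude constant near $p$, so all higher terms of the stationary-phase expansion vanish. The Fourier transform of the real function $\rho_{\nu_1}-S_w$ therefore decays faster than any power, and this function is smooth. It vanishes near $E_\pm$, where the levels are spheres inside the charts.

Put $A=I(F)\cup K$. Choose smooth functions $u_j:\M\to(0,1]$, each equal to 1 near $A$, which decrease pointwise to the characteristic function of $A$. The set $A$ has measure zero in every level. So the continuous functions $\rho_{u_j\nu_1}$ decrease to zero, uniformly by Dini's theorem. Let $\chi(E)\in[0,1]$ be a smooth function, equal to 1 near $E_\pm$ and supported where $\rho_{\nu_1}=S_w$. Set
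\begin{equation}
\nu_2=\big[\chi(F)+(1-\chi(F))u_j\big]\nu_1,\qquad
R=S_w-\rho_{\nu_2}=(1-\chi)\big(S_w-\rho_{u_j\nu_1}\big).
\end{equation}
The remainder $R$ is smooth, by the argument just given for $\nu_1$. It has compact support in $(E_-,E_+)$, and it is non-negative for large $j$.

Each level that meets the support of $R$ contains a point outside $A$. A finite sum of bump forms therefore gives a form $\kappa\ge0$, supported in $\M\setminus A$, whose density $\rho_\kappa$ is smooth and positive on the support of $R$. Then
\begin{equation}
\nu=\nu_2+(R/\rho_\kappa)(F)\,\kappa
\label{nu}
\end{equation}
is a volume form with the required properties. We note for later use that the total mass of $\nu_2$ can be made arbitrarily small, by shrinking the support of $\chi$ and increasing $j$.

It remains to apply Moser's argument \cite{Mo}. A thin set does not disconnect $\M$. The form $\nu-\mu$ has zero integral and compact support in $\M\setminus K$, so it equals $d\beta$ with $\beta$ compactly supported there. Define $X_t$ by $i_{X_t}((1-t)\mu+t\nu)=-\beta$. Its flow ends at a diffeomorphism $\psi$ with $\psi^*\nu=\mu$ and $\psi={\rm id}$ near $K$. The pair $(F\circ\psi,\mu)$ is isomorphic to $(F,\nu)$, which is exact by (\ref{spline}). This proves (I), and shows that the possible weights are exactly the admissible ones.

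\medskip
One may suspect that this construction owes its success to cut-off functions. Statement (II) shows that it does not. Let the data be real-analytic, let the regular levels be connected, and let $w$ be admissible. We first need the form of $\rho_\nu$ near a critical value $c$ when $\nu$ is analytic. It is the classical one \cite{AGV},
\begin{equation}
\rho_\nu(E)=a(E)+\sum_{p\in I(F),\,F(p)=c}b_p(E)\,s_{m_p}(E-c),
\label{local}
\end{equation}
where $a$ and $b_p$ are analytic near $c$, $b_p(c)$ is the weight of $\nu$ at $p$, and, with $\Theta$ the step function,
\[
s_m(E)=\frac{E^{n-1}}{(n-1)!}\Big(\Theta(E)\cos\frac{\pi m}2-\frac1\pi\sin\frac{\pi m}2\,\log|E|\Big).
\]

We recall the derivation. In analytic coordinates (\ref{morse}), every germ of an analytic top-degree form can be written as
\[
(2\pi)^{-n}b_p(c+q)\,dx\,dy+dq\wedge d\eta
\]
with $b_p$ and $\eta$ analytic. This is a theorem of Brieskorn and Vey \cite{Br,Ve} for holomorphic germs, and the real case follows by taking real parts. Take a small coordinate ball about each $p$. Its boundary is transverse to the level $c$. Hence the exterior of the balls contributes an analytic function to $\rho_\nu$, and by Stokes' theorem so does $dq\wedge d\eta$.

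There remains the density $r(E)$ of $(2\pi)^{-n}dx\,dy$ on the ball. The divergence theorem for the Euler vector field shows that $nr-(Er)'$ is analytic near 0. Differentiating $n$ times, we see that $Er^{(n)}$ is analytic. So $r^{(n)}$ is an analytic function plus multiples of $\delta(E)$ and of the principal value of $1/E$. The Gaussian integral shows that the singular part has Fourier transform $i^{-m\,{\rm sgn}T}$, which is that of $s_m^{(n)}$. This gives (\ref{local}).

Next we solve $\rho_\nu=S_w$ locally in the energy. On an open interval between consecutive critical values we take $(S_w/\rho_\mu)(F)\,\mu$. This form extends analytically and positively to the extreme levels. Each of these is a single point, and near it $\rho_\mu$ is $|E-E_\pm|^{n-1}$ times a positive analytic function.

Now let $c$ be an interior critical value, with $k$ critical points on its level. To a volume form $\nu$ assign the vector
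\[
v(\nu)=\big(\rho_\nu(c),\ \text{the $k$ weights of $\nu$ on the level $c$}\big)\in(0,\infty)^{k+1}.
\]
Smooth volume forms give every vector in this orthant, by the shrinking and adding used above. The map $v$ is linear and continuous in the uniform norm, and analytic forms are dense \cite{Gr}. So analytic volume forms give a dense convex subset of the orthant, which must be the whole orthant.

We may thus choose analytic volume forms $\sigma_0,\dots,\sigma_k$ whose vectors are linearly independent and sum to $(S_w(c),(w_p))$. Let $a_j$, $b_{j,p}$ be their coefficients in (\ref{local}). Since $s_m(0)=0$, the values of these coefficients at $c$ form the vector $v(\sigma_j)$. Since $W_c$ is real, the logarithms cancel in $\sum_pw_ps_{m_p}$, and near $c$
\[
S_w=P(E)+\sum_pw_p\,s_{m_p}(E-c)
\]
with $P$ a polynomial. The linear system
\begin{equation}
\sum_{j=0}^kf_ja_j=P,\qquad\sum_{j=0}^kf_jb_{j,p}=w_p
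\end{equation}
has an analytic solution near $c$ with all $f_j(c)=1$. Over a small interval about $c$, the form $\sum_jf_j(F)\sigma_j$ is then positive and analytic, with density $S_w$ and weights $w_p$.

We now have a cover of $[E_-,E_+]$ by relatively open intervals $U_\alpha$, with a positive analytic solution $\nu_\alpha$ over each. We can arrange that there are no triple overlaps and that the overlaps consist of regular values. By (\ref{fibre}),
\[
\nu_\alpha-\nu_\beta=dF\wedge d\eta_{\alpha\beta}
\]
on the overlaps, with $\eta_{\alpha\beta}=-\eta_{\beta\alpha}$ analytic. The sheaf of analytic sections of a vector bundle on a real-analytic manifold has no first cohomology \cite{Ca,Gr}. So $\eta_{\alpha\beta}=\eta_\alpha-\eta_\beta$ with $\eta_\alpha$ analytic on $F^{-1}(U_\alpha)$. The forms $\nu_\alpha-dF\wedge d\eta_\alpha$ then define a global analytic form $\nu_*$.

The form $\nu_*$ need not be positive. To repair this, take a smooth partition of unity $\chi_\alpha(E)$ subordinate to the $U_\alpha$, and put $\eta=\sum\chi_\alpha(F)\eta_\alpha$. Then
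\begin{equation}
\nu_*+dF\wedge d\eta=\sum_\alpha\chi_\alpha(F)\,\nu_\alpha>0 .
\end{equation}
Replace $\eta$ by an analytic form which is close to it in $C^1$. This preserves positivity and changes neither the density nor the weights. We obtain an analytic volume form $\nu$ with $\rho_\nu=S_w$. Moser's argument with the analytic primitive $\beta=d^*G(\nu-\mu)$, where $G$ now refers to an analytic metric on $\M$, gives an analytic $\psi$.

To complete (II) we must produce $F$. We use the standard creation of a pair of critical points \cite[Lemma 8.2]{Mi}. For $0\le m<2n$, the function $x^1$ on ${\mathbb R}^{2n}$ can be changed on a compact set so that it has exactly two critical points. They are non-degenerate, of indices $m$ and $m+1$, and the first has the lower value. By translation and scaling, the pair can be placed at any two nearby values $c<c+h$, inside a coordinate box of length $O(h)$ and arbitrarily small width. The function changes by $O(h)$.

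Any Morse function can now be balanced. On a level $c$ that lacks an index $1$ mod $4$ partner, insert a pair of indices $(1,2)$ at $(c,c+h)$. On a level that lacks an index $3$ mod $4$ partner, insert a pair of indices $(2,3)$ at $(c-h,c)$.

Apply this to a self-indexing Morse function with one minimum and one maximum. Its regular levels are connected, because handles of index $1,\dots,2n-2$ preserve the connectedness of a level, and the levels above index $2n-1$ are spheres. Each new regular level is diffeomorphic to an old one or differs from one by a surgery of index 2, so it is connected as well. Finally, approximate the result in $C^2$ by an analytic function with the same 1-jets at the critical points. This keeps the critical points, values and indices, and the topology of the regular levels. Statement (II) is proved. Its analyticity hypothesis does not restrict the phase space, since by Moser's theorem $\omega$ is isomorphic to any nearby cohomologous analytic form.

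\medskip
For (III) we first control the size of $\psi$. We claim that if a volume form $\nu$ of mass $\vol$ is sufficiently close to $\mu$ in the weak topology of measures, then $\psi^*\nu=\mu$ for some $\psi$ uniformly close to the identity. The argument is a localization like that in \cite{Mo}.

Using a fine triangulation, cover $\M$ by small balls which fall into $2n+1$ families, the balls in each family being disjoint. Let $\varphi_i$ be a subordinate partition of unity with no $\varphi_i$ identically zero. The numbers $\lambda_i=\int\varphi_i\nu/\int\varphi_i\mu$ are close to 1. So $\sum\lambda_i\varphi_i\mu$ is $C^\infty$-close to $\mu$, has the same mass, and is related to $\mu$ by a diffeomorphism close to the identity. Now replace $\lambda_i\varphi_i\mu$ by $\varphi_i\nu$, one family at a time. Each replacement preserves positivity and the mass of each ball in the family. It is therefore effected by a Moser diffeomorphism supported in those balls. The composition moves points by at most $2n+1$ ball diameters, which proves the claim.

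It now suffices to take a Morse function $F$ and find an exact pair $(F',\nu)$ of mass $\vol$, with $F'$ uniformly close to $F$ and $\nu$ weakly close to $\mu$. Choose a compact interval $J\subset(E_-,E_+)$ which carries almost all the mass of $\rho_\mu$ and has all non-extreme critical values in its interior. Choose finitely many disjoint narrow coordinate boxes, with $x^1=F$, whose open $F$-ranges cover $J$. Let $\zeta\in[0,1]$ be a smooth function which vanishes on these boxes and near the non-extreme critical points. We can arrange that $\int(1-\zeta)\mu$ is small and that $\rho_{\zeta\mu}>0$ on $(E_-,E_+)$. Put
\[
\kappa=\zeta\mu/\rho_{\zeta\mu}(F)\qquad\text{over }(E_-,E_+).
\]
Then $\rho_\kappa=1$, and $\rho_\mu(F)\kappa$ differs from $\mu$ by at most $2\int(1-\zeta)\mu$ in total variation. For a smooth test function $\varphi$, the density $\rho_{\varphi\kappa}$ is continuous on $(E_-,E_+)$ and bounded by $\sup|\varphi|$.

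Divide $J$ by equally spaced points $e_1<\dots<e_N$ with small spacing $h$, and put $e_0=E_-$, $e_{N+1}=E_+$. We change $F$ by $O(h)$, and only where $\zeta=0$. First shift each non-extreme critical value to one of the $e_j$. Then, for each $1\le j<N$ and each $m=0,1,2,3$, insert in the boxes a pair of indices $(m,m+1)$ at the values $(e_j,e_{j+1})$. Call the result $F'$. Every interior critical level of $F'$ contains all four residues of the index mod 4. Hence every real value of $W_{e_j}$ can be obtained with positive weights.

Let $B_j$ be the B-spline (\ref{B}) with knots $e_j,\dots,e_{j+n}$, and put
\begin{equation}
S=\sum_{j=0}^{N+1-n}\alpha_jB_j,\qquad\alpha_j=\int_{e_j}^{e_{j+1}}dE~\rho_\mu\,,
\end{equation}
except that the last coefficient receives all the remaining mass. The coefficients of $S^{(n)}$ at $E_-$ and $E_+$ have signs $+$ and $(-1)^n$, as required for minima and maxima. So $S=S_w$ for admissible weights of $F'$. Apart from the first and the last, each $B_j$ is supported in an interval of length $nh$. Therefore
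\[
\limsup_{h\to0}\Big|\int dE\,(S-\rho_\mu)\,\rho_{\varphi\kappa}\Big|\le2\sup|\varphi|\int_{E\notin J}dE~\rho_\mu .
\]
Now apply (\ref{nu}) to $F'$ with this $\kappa$; on its support $F'=F$. The resulting $\nu$ differs from $S(F)\kappa$ by at most $2\int\nu_2$ in total variation, and this can be made as small as we like. Thus $\int\varphi\nu$ is as close as we like to $\int\varphi\mu$ for any finite set of test functions. This proves (III).

\medskip
We close with some consequences and examples. A balanced function with pairwise distinct critical values has only even indices. By (I), $\M$ therefore carries an exact Hamiltonian with distinct critical values if and only if it carries a Morse function with only even indices. Such a function forces $\M$ to be simply connected with no odd-dimensional integral homology. For $n\ge3$ these conditions are also sufficient. They make the homology torsion-free by Poincar\'e duality, and Smale's theorem \cite{Sm} then gives a Morse function whose number of critical points of each index is the corresponding Betti number.

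As a first example take the K3 surface with any analytic symplectic form. It has a handle decomposition with one 0-handle, twenty-two 2-handles and one 4-handle \cite{HKK}. Place the critical points at the energies $-1$, $0$ and $1$. The weights are admissible when the two extreme ones equal $\vol$ and the others sum to $2\vol$. By (II) there is an analytic exact Hamiltonian with
\begin{equation}
Z(T)=\frac{2\,\vol}{T^2}\,(1-\cos T).
\end{equation}
This is also the partition function of a circle action on ${\mathbb C}P^2$. But the K3 surface has no non-trivial smooth circle action \cite{AH}, so no non-constant Hamiltonian on it satisfies (\ref{conf}).

As a second example take the torus $T^4$ and start from $-\sum_{j=1}^4\cos x^j$, whose critical points of index $m$ have energy $2m-4$. Insert a pair of indices $(2,3)$ at $(-2-h,-2)$ and a pair of indices $(1,2)$ at $(2,2+h)$, and approximate analytically as above. Give the two extreme points weight $u$, the two new points of index 2 weight $v<u$, and the six points at energy zero total weight $2(u-v)$. Let the odd-index weights cancel, and normalize by $16u-(2+h)^2v=\vol$. Then $S_w$ is concave and piecewise linear on $[-4,4]$ and vanishes at the ends, so these weights are admissible. We obtain an analytic exact Hamiltonian with twenty critical points and
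\begin{equation}
Z(T)=\frac2{T^2}\Big[u\,(1-\cos4T)-v\,\big(1-\cos(2+h)T\big)\Big].
\end{equation}
Odd Betti numbers are thus no obstruction to the Duistermaat-Heckman formula when $n\ge2$, although they exclude every Morse Hamiltonian satisfying (\ref{conf}).

The dynamics of an exact Hamiltonian can be far from that of an oscillator. The pairs needed to balance a function can be inserted away from a thin set $K$. By (I), \emph{every} Morse Hamiltonian therefore agrees near $K$ with an exact one. We may take for $K$ an invariant Lagrangian torus, or a hyperbolic periodic orbit together with a transverse homoclinic orbit. In the second case the Smale-Birkhoff theorem gives a horseshoe in every neighbourhood of $K$, and the exact flow has positive topological entropy.

These results separate the exactness of (\ref{Z}) from the supersymmetry that usually explains it. They concern the partition function alone, and give no localization formula for other observables. We have not determined what replaces (II) when the energy levels are disconnected, nor whether exact Hamiltonians without symmetry exist among algebraic functions. It also remains open whether any of the systems found here has a quantization with a semi-classically exact trace.

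\end{document}
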